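\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Sharp entropy and temperature bounds for wound D-branes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study open strings on arbitrarily wound D-strings and D-fivebranes in type IIB theory on $M^5\times T^5$. At all values of the charges, a single long string has the most states and the lowest temperature. This gives optimal bounds, strictly stronger than those set by the Bekenstein-Hawking entropy and the Hawking temperature. We determine, up to absolute constants, how far any configuration lies from the black hole values, and find necessary and sufficient conditions for reaching them. For the number of states the condition has an arithmetic part. It can be dropped when the momentum is much larger than $\sqrt{Q_1Q_5/\ln (Q_1Q_5)}$, and this threshold is sharp. Finally we sum over all windings in the symmetric orbifold of $T^4$, for any ratio of left and right moving energies. For fat black holes the total entropy exceeds the Bekenstein-Hawking entropy, and we compute the excess.
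\end{abstract}

\maketitle

\section{Introduction}

The entropy and temperature of a black hole \cite{Bek,Haw} should follow from a count of its states. Strominger and Vafa \cite{SV} carried out such a count with D-branes, and Callan and Maldacena \cite{CM} extended it to near-extremal black holes and their radiation.

We consider $Q_5$ D-fivebranes on $T^5$ and $Q_1$ D-strings on a circle of radius $R$ in the torus, with left and right moving energies $n_L/R$ and $n_R/R$. Writing $N=Q_1Q_5$, the corresponding black hole has \cite{HMS,MSt}
\begin{equation}
S_{BH}=2\pi\sqrt N\,(\sqrt{n_L}+\sqrt{n_R}),\qquad
\frac1{T_{BH}}=\frac{\pi R\sqrt N}{2}\left(\frac1{\sqrt{n_L}}+\frac1{\sqrt{n_R}}\right).
\label{BH}
\end{equation}
Building on Das and Mathur \cite{DM}, Maldacena and Susskind \cite{MSu} reproduced these values with one long effective string, and argued that long strings have the most entropy. Mukohyama \cite{Muk} allowed arbitrary windings. He found at leading order that the number of states is at most $e^{S_{BH}}$ and the temperature is at least $T_{BH}$, assuming that every effective string is much longer than $\sqrt{N/n_{L,R}}$. He expected both bounds to hold in general. He also proposed that they are saturated exactly when this assumption holds and every D-string has winding coprime to that of every fivebrane.

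Later work has mostly treated the sum over windings in the symmetric orbifold \cite{DMVV}. Its leading thermodynamics at energies of order $N$ is known \cite{HKS,DPQ}, as is a phase in which a long string coexists with short ones \cite{Bena}. Chae \cite{Chae} recently refined the BPS count in the same range. Fat black holes, with $Q_1\sim Q_5\sim n_L$, lie far below these energies. For them a correction of order $\sqrt{N/n_L}$ is known for the supersymmetric index on K3 \cite{CaMu,Ban}. We know of no corresponding result for non-extremal states.

In Secs.~\ref{sec:number} and \ref{sec:canonical} we prove optimal forms of the two bounds, with no assumption on windings or charges. In Sec.~\ref{sec:saturation} we estimate the deficits from both sides and obtain the saturation conditions, which differ from the proposed one. Sec.~\ref{sec:quantization} treats the further effect of momentum quantization. In Sec.~\ref{sec:sum} we derive the entropy of the symmetric orbifold, including the term of order $\sqrt{N/n_L}$, uniformly in $N$ and $n_R/n_L$. Sec.~\ref{sec:summary} contains a summary and speculations.

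Energies are measured in units of $1/R$. The letters $c,C$ denote positive constants, and $a\asymp b$ means $cb\le a\le Cb$.

\section{Number of microscopic states}\label{sec:number}

Let the D-strings and fivebranes have arbitrary windings, adding up to $Q_1$ and $Q_5$. As in \cite{Muk}, we keep the nonzero modes of the massless strings that join a D-string to a fivebrane, and treat them as free.

For a pair of branes with windings $q_1$ and $q_5$, transport around the circle shifts the Chan-Paton label in $\mathbb Z_{q_1}\times\mathbb Z_{q_5}$ by $(1,1)$. There are $\gcd(q_1,q_5)$ orbits, each of length ${\rm lcm}(q_1,q_5)$ \cite{Hash}. We call each orbit a strand. The lengths $L_a$ of all strands add up to $N$. Ref.~\cite{Muk} retains only one strand for each pair, which is the origin of its coprimality condition. To cover both countings, we allow any nonempty list of positive integers $L_a$ with
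\[
N_0\equiv N-\sum_aL_a\ge0 .
\]
The list consisting of one strand of length $N$ will be called the long string.

For each chirality, strand $a$ has four bosonic and four fermionic oscillators at every energy $j/L_a$, $j\ge1$. For positive integers $n_L,n_R$ the number of states is $d(n_L,n_R)=d(n_L)d(n_R)$, where
\[
\sum_nd(n)z^n=\prod_aF(z^{1/L_a}),\qquad
F(z)=\prod_{j\ge1}\left(\frac{1+z^j}{1-z^j}\right)^4\equiv\sum_{m\ge0}D(m)z^m .
\]
Put $f(x)=4\ln\coth(x/2)$. Since $F=\theta_4^{-4}$, the modular transformation of $\theta_4$ gives
\begin{equation}
\begin{gathered}
\ln F(e^{-1/y})=\sum_{j\ge1}f(j/y)=\pi^2y-A(y),\\
A(y)=2\ln(4\pi y)+4\ln\sum_{j\ge0}e^{-\pi^2j(j+1)y}.
\end{gathered}
\label{modular}
\end{equation}
The function $f$ decreases and has integral $\pi^2$. Hence $A>0$, and $D(m)<e^{2\pi\sqrt m}$ for $m\ge1$. The standard Hardy-Ramanujan method \cite{HR} applied to (\ref{modular}) gives $D(m)\sim\frac1{32}m^{-7/4}e^{2\pi\sqrt m}$. In particular
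\begin{equation}
2\pi\sqrt m-C\ln(1+m)\le\ln D(m)\le2\pi\sqrt m\qquad(m\ge0).
\label{Dm}
\end{equation}

Now list the energies $j/L_a$ of all strands, with multiplicity, as $\epsilon_1\le\epsilon_2\le\cdots$. The number of them not exceeding $\epsilon$ is
\begin{equation}
\nu(\epsilon)=\sum_a\lfloor L_a\epsilon\rfloor\le N\epsilon .
\label{nu}
\end{equation}
Since $j\le\nu(\epsilon_j)$, we have $\epsilon_j\ge j/N$, and $j/N$ is the $j$th level of the long string.

Take a state of energy $n$ and transfer its occupation numbers, level by level, to the long string. The new energy is a multiple of $1/N$ and is at most $n$. Raise it to $n$ by adding quanta of the first boson in the lowest level. This map is injective: only one occupation number has changed, and its original value is fixed by the others and the total energy.

Unless the configuration is the long string, $\epsilon_1>1/N$. The long string state with $Nn$ quanta of the second boson in the lowest level is then not in the image, because a preimage would have energy at least $Nn\epsilon_1>n$. Therefore, for every configuration and all charges,
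\begin{equation}
d(n_L,n_R)\le D(Nn_L)\,D(Nn_R)<e^{S_{BH}},
\label{dbound}
\end{equation}
and equality holds in the first step if and only if the configuration is the long string. For large $Nn_{L,R}$ the logarithm of the optimal bound is
\[
S_{BH}-\tfrac74\ln(N^2n_Ln_R)-10\ln2+o(1).
\]

\section{Canonical ensemble of open strings}\label{sec:canonical}

We give the two chiralities inverse temperatures $\beta_L$ and $\beta_R$, fixed by their mean energies $n_L,n_R>0$. The temperature conjugate to the total energy is given by $1/T=R(\beta_L+\beta_R)/2$. It is the temperature assigned to the emitted closed strings in \cite{MSt,Muk}.

For one chirality, the partition function and mean energy are
\[
\ln Z(\beta)=\sum_jf(\beta\epsilon_j),\qquad
\beta E(\beta)=\sum_jg(\beta\epsilon_j),\qquad g(x)=\frac{4x}{\sinh x}.
\]
The function $E$ decreases strictly from $\infty$ to $0$, so $E(\beta)=n$ has a unique solution $\beta(n)$. The entropy is
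\[
S(n)=\min_{\beta}\,[\beta n+\ln Z(\beta)] ,
\]
and the number of states with energy at most $n$ is at most $e^{S(n)}$. The total entropy is $S=S(n_L)+S(n_R)$.

Like $f$, the function $g$ decreases strictly and has integral $\pi^2$. For $\phi=f$ or $g$,
\begin{equation}
\sum_j\phi(\beta\epsilon_j)=\int_0^\infty\nu(x/\beta)\,|\phi'(x)|\,dx .
\label{layer}
\end{equation}
Replacing $\nu(\epsilon)$ by $N\epsilon$ gives $\pi^2N/\beta$ for both sums. This yields the black hole values
\[
\beta=\ell\equiv\pi\sqrt{N/n},\qquad S(n)=S_0\equiv2\pi\sqrt{Nn}.
\]
We write $\ell_{L,R}$ for $\ell$ at $n=n_{L,R}$.

Suppose two strands of lengths $L$ and $L'$ fuse into one. We have
\[
\lfloor L\epsilon\rfloor+\lfloor L'\epsilon\rfloor\le\lfloor(L+L')\epsilon\rfloor ,
\]
with strict inequality just above $\epsilon=1/(L+L')$. By (\ref{layer}), $\ln Z$ and $E$ increase strictly at every $\beta$. Thus \emph{every fusion of strands strictly raises $S$ and strictly lowers $T$}. The same is true if a strand is lengthened. These two moves take any configuration to the long string, and $\lfloor N\epsilon\rfloor<N\epsilon$ almost everywhere. Therefore, for all charges,
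\begin{equation}
S\le S_{\rm long}<S_{BH},\qquad T\ge T_{\rm long}>T_{BH},
\label{Tbound}
\end{equation}
with equality in either first step if and only if the configuration is the long string.

For the long string, (\ref{modular}) gives $n\beta^2=\pi^2N-\beta B(N/\beta)$, where $B(y)=yA'(y)$ tends to $2$ at large $y$. Hence, for large $Nn_{L,R}$,
\[
\frac1{T_{\rm long}}=\frac1{T_{BH}}-\frac R2\left(\frac1{n_L}+\frac1{n_R}\right)(1+o(1)).
\]

\section{Saturation of the bounds}\label{sec:saturation}

We next ask how far a given configuration lies from (\ref{BH}). The answer involves the two quantities
\[
\delta_S(\ell)=\frac1N\Big[N_0+\sum_a\ell\ln\Big(1+\frac{L_a}{\ell}\Big)\Big],\qquad
\delta_T(\ell)=\frac1N\Big[N_0+\sum_a\frac{\ell L_a}{\ell+L_a}\Big].
\]
They satisfy $0<\delta_T\le\delta_S\le1$. Both increase with $\ell$, and both decrease when divided by $\ell$.

Applying (\ref{layer}) to one strand gives
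\[
A(y)=\int_0^\infty\{xy\}\,|f'(x)|\,dx,\qquad B(y)=\int_0^\infty\{xy\}\,|g'(x)|\,dx,
\]
where the braces denote the fractional part. So $A$ and $B$ are positive and continuous. Both are asymptotic to $\pi^2y$ at small $y$, while $A\sim2\ln y$ and $B\to2$ at large $y$. It follows that $A(y)\asymp\ln(1+y)$ and $B(y)\asymp y/(1+y)$ for all $y>0$. Summing over strands,
\[
\ln Z(\beta)=\frac{\pi^2N}{\beta}[1-\Delta_S(\beta)],\qquad
E(\beta)=\frac{\pi^2N}{\beta^2}[1-\Delta_T(\beta)],
\]
where $\Delta_S\asymp\delta_S$ and $\Delta_T\asymp\delta_T$. With $r=\beta(n)/\ell<1$ we obtain
\[
r^2=1-\Delta_T(r\ell),\qquad
\frac{S(n)}{S_0}=\min_{s>0}\frac12\left[s+\frac{1-\Delta_S(s\ell)}{s}\right],
\]
and the minimum is at $s=r$. Taking $s=1$ shows that $1-S(n)/S_0\ge\Delta_S(\ell)/2$.

If $r\ge1/2$, then $1-r\asymp\Delta_T(r\ell)\asymp\delta_T(\ell)$. Taking $s=r$ and using $r+1/r\ge2$ also gives
\[
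1-S(n)/S_0\le\Delta_S(r\ell)\le C\delta_S(\ell).
\]
If $r<1/2$, then $\Delta_T(r\ell)>3/4$. Hence $\delta_T(\ell)$, $\delta_S(\ell)$, $1-r$ and $1-S(n)/S_0$ all lie between $c$ and $1$. In both cases
\[
1-S(n)/S_0\asymp\delta_S(\ell),\qquad 1-\beta(n)/\ell\asymp\delta_T(\ell).
\]

Now let $n_L\ge n_R$ and add the two chiralities. Their contributions to $S_{BH}-S$ are comparable to $N\delta_S(\ell)/\ell$, which is larger for the left movers. Their contributions to $1/T_{BH}-1/T$ are comparable to $R\ell\delta_T(\ell)$, which is larger for the right movers. Therefore, for all configurations and charges,
\begin{equation}
1-\frac{S}{S_{BH}}\asymp\delta_S(\ell_L),\qquad
1-\frac{T_{BH}}{T}\asymp\delta_T(\ell_R),
\label{deficit}
\end{equation}
with absolute constants.

Consider any sequence of configurations and charges. Apart from $N_0/N$, each $\delta$ is a sum, with weights $L_a/N$, of a positive decreasing function of $L_a/\ell$ that vanishes at infinity. So either one tends to zero if and only if
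\begin{equation}
\frac1N\sum_{L_a>K\ell}L_a\to1\qquad\text{for every fixed }K.
\label{long}
\end{equation}
Thus $S/S_{BH}\to1$ if and only if (\ref{long}) holds at $\ell_L$, and $T/T_{BH}\to1$ if and only if it holds at $\ell_R$. Short strands are harmless if they carry a vanishing fraction of the winding. When $n_R\ll n_L$, the entropy can saturate while the temperature does not.

Once all strands are counted, coprimality is not needed. One D-string and one fivebrane, each of winding $Q$, give $Q$ strands of length $Q$. They satisfy (\ref{long}) whenever $n\to\infty$.

\section{Quantization of momentum}\label{sec:quantization}

The exact count $d(n)$ need not follow the canonical entropy, because the fractional momenta of the strands must add up to an integer. Consider any sequence of configurations with integers $n\ge1$ and $S_0\to\infty$. Call a list of integers $m_a\ge0$ admissible if $\sum_am_a/L_a=n$. Then $d(n)$ is the sum of $\prod_aD(m_a)$ over admissible lists. With $\rho_a=m_a/(nL_a)$, which sum to one,
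\begin{equation}
2\pi\sum_a\sqrt{m_a}=S_0\sum_a\sqrt{\rho_aL_a/N}\le S_0 .
\label{CS}
\end{equation}

Since $\ln d(n)\le S(n)$, saturation requires (\ref{long}), so assume it. If $K$ tends to infinity slowly enough, the strands with $L_a\le K\ell$ have total length $o(N)$. They contribute $o(S_0)$ to (\ref{CS}), and have $e^{o(S_0)}$ states of energy at most $n$. The number $k$ of remaining strands is at most $N/(K\ell)=o(S_0)$.

For any $\eta>0$, the number of choices of $m_a$ on these $k$ strands is, by (\ref{CS}), at most
\[
e^{\eta\sqrt{Nn}}\Big(\sum_{m\ge0}e^{-\eta\sqrt m}\Big)^k .
\]
Also $\ln(1+m)\le\eta\sqrt m+C_\eta$. Using (\ref{Dm}) and then letting $\eta\to0$, we find
\[
\ln d(n)=\max_{\rm admissible}2\pi\sum_a\sqrt{m_a}+o(S_0).
\]
The sum $\sum_a\sqrt{\rho_aL_a/N}$ tends to one exactly when $\sum_a|\rho_a-L_a/N|\to0$. One direction follows from the Cauchy-Schwarz inequality, and the other from $\sqrt{xy}\ge x-|x-y|$. Therefore $\ln d(n)/S_0\to1$ if and only if (\ref{long}) holds and there are admissible lists with
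\begin{equation}
\sum_a\left|\frac{m_a}{nL_a}-\frac{L_a}N\right|\to0 .
\label{arith}
\end{equation}

This arithmetic condition matters only at low momentum. Put $\kappa=\sqrt{N/\ln 2N}$ and suppose that $n/\kappa\to\infty$. We no longer assume (\ref{long}). We first count states of energy slightly below $n$, and then raise their energy to exactly $n$.

Fix $0<\eta\le1/2$. Let $\beta_*$ be the larger of $\beta((1-\eta)n)$ and $\eta\ell$, and let $n_*=E(\beta_*)\le(1-\eta)n$. In either case $\beta_*(n-n_*)\le2\eta\ell n$, so
\[
S(n)\le S(n_*)+\beta_*(n-n_*)\le S(n_*)+\eta S_0 .
\]
The variance of $\beta_*$ times the energy is $\sigma^2=\sum_j(\beta_*\epsilon_j)^2f''(\beta_*\epsilon_j)$. From $x^2f''(x)\le Ce^{-x/2}$ and $\epsilon_j\ge j/N$ we get $\sigma^2\le CN/\beta_*\le CS_0/\eta$.

By Chebyshev's inequality, the states within $2\sigma/\beta_*=o(n)$ of $n_*$ have total probability at least $3/4$. Each has probability at most $e^{-S(n_*)+2\sigma}$. So at least $\exp[S(n)-\eta S_0-o(S_0)]$ states have energy at most $(1-\eta/2)n$.

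Next let $X=N/\kappa$. For $1<L\le X$, let $P(L)$ be the largest prime power dividing $L$. Otherwise let $P(L)=1$. Select one strand of each length that occurs. We add quanta of the first boson to the lowest levels of the selected strands in three steps.
\begin{enumerate}
\item For each $L$, raise the total energy on strands of length $L$ to the next multiple of $1/P(L)$. This costs less than $1/P(L)$.
\item For each value of $P$, use one selected strand with $P(L)=P$ to raise the total energy on all strands with $P(L)=P$ to the next integer. This costs less than $1$.
\item Use one selected strand to add the integer energy still missing from $n$.
\end{enumerate}
At most $\kappa$ strands are longer than $X$. Chebyshev's estimates \cite{HW} state that ${\rm lcm}(1,\dots,P)\le e^{CP}$, and that there are $O(X/\ln2X)=O(\kappa)$ prime powers up to $X$. Since $L\le X$ divides ${\rm lcm}(1,\dots,P(L))$, we have $P(L)\ge c\ln2L$, and so $\sum_{L\le X}1/P(L)=O(\kappa)$. The first two steps thus cost $O(\kappa)=o(n)$, and the third is possible.

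The original state can be recovered from the final state and the numbers of quanta added. There are at most $\sqrt{2N}$ distinct lengths, and the first two steps add fewer than $2N$ quanta to each. Each final state therefore has at most $(n+1)(2N)^{\sqrt{2N}}$ preimages. This is $e^{o(S_0)}$, because $\ln^22N=O(\kappa)=o(n)$. Letting $\eta\to0$, we conclude that for all configurations
\begin{equation}
\ln d(n)=S(n)+o(S_0)\qquad\text{if}\quad n\gg\sqrt{N/\ln2N}.
\label{equiv}
\end{equation}
In this range, which includes $Q_1\sim Q_5\sim n$, condition (\ref{long}) alone decides saturation.

The threshold cannot be lowered. Take $Q_5=1$ and one D-string for each prime winding in $(x,2x]$. Let $n=\lfloor\lambda\kappa\rfloor$, with any fixed $\lambda>0$. By the prime number theorem, the number of strands is $k\sim x/\ln x$, while $N\sim3x^2/(2\ln x)$ and $\kappa\sim\sqrt3\,k/2$. Since $\ell\asymp\sqrt x$, both (\ref{long}) and the saturation conditions of \cite{Muk} hold.

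However, the $L_a$ are distinct primes, so admissibility forces $L_a$ to divide $m_a$. The sum in (\ref{arith}) is then at least $n^{-1}\sum_a{\rm dist}(nL_a/N,\mathbb Z)$. The numbers $nL_a/N$ become uniformly distributed in $[\lambda/\sqrt3,2\lambda/\sqrt3]$, so this lower bound has a positive limit. Hence $\limsup\ln d(n)/S_0<1$, although $S(n)/S_0\to1$.

\section{Sum over configurations}\label{sec:sum}

We now include all windings at once, together with the zero modes and the orbifold projection. We work in the Ramond sector of ${\rm Sym}^N(T^4)$, whose Hilbert space is as follows \cite{DMVV}.

Apart from fermion zero modes, a state $\alpha$ of the $T^4$ sigma model consists of oscillators at levels $(m,\bar m)$, counted by $D(m)D(\bar m)$, and a vector $p=(p_L,p_R)$ in the even momentum-winding lattice $\Gamma$. Its weights are $h=m+p_L^2/2$ and $\bar h=\bar m+p_R^2/2$, with $h-\bar h\in\mathbb Z$. A strand of length $L$ in the state $\alpha$ is allowed if $L$ divides $h-\bar h$. It has energies $(h/L,\bar h/L)$ and comes in eight bosonic and eight fermionic copies. The Hilbert space is the part of the Fock space of strands with total length $N$. We fix $\Gamma$, and constants may depend on it.

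For integers $n_L\ge n_R\ge0$ with $n_L\ge1$, let $\Omega$ be the number of states with total $p=0$ whose energies obey $E_L-E_R=n_L-n_R$ and $E_R\le n_R$. Define
\[
\mu=\frac{\pi^2}{\ell_L}+\frac{\pi^2}{\ell_R}=\frac{S_{BH}}{2N},\qquad
u=\mu(\ell_L+\ell_R)=\frac{\pi^2(\sqrt{n_L}+\sqrt{n_R})^2}{\sqrt{n_Ln_R}}\ge4\pi^2 .
\]
When $n_R=0$ we set $\ell_R=u=\infty$ and $\infty\cdot0=0$. The correction to the entropy will be $\psi(u)/\mu$, where
\begin{equation}
\begin{aligned}
\psi(u)&=2\sum_{\alpha:\,h=\bar h}\int_0^\infty f\Big(x+\frac{uh}x\Big)dx\\
&=2\pi^2+32\sum_{\alpha:\,h=\bar h>0}\ \sum_{j\ {\rm odd}}\frac{\sqrt{uh}}{j}K_1\big(2j\sqrt{uh}\big).
\end{aligned}
\label{psi}
\end{equation}
Here $K_1$ is the modified Bessel function and $j\ge1$.

We first estimate the effect of the projection. Let $0<t_L\le t_R\le\infty$, and suppose that $x=\pi^2/t_L+\pi^2/t_R\ge1$. By (\ref{modular}),
\[
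F(e^{-t})\le C(1+1/t)^{-2}e^{\pi^2/t}.
\]
Each unit cube in $\mathbb R^8$ contains a bounded number of points of $\Gamma$, so the Gaussian sum over $\Gamma$ is at most $C(1+1/t_L)^2(1+1/t_R)^2$. Thus $\sum_\alpha e^{-t_Lh-t_R\bar h}\le Ce^x$.

With these weights, $m$ is independent of $\bar m$ and $p$. Write $t=t_L\le2\pi^2/x$. The probability that $m$ lies in a given class modulo $L$ is at most the average of $|F(e^{-t+i\theta})|/F(e^{-t})$ over the $L$ points $\theta\in(2\pi/L)\mathbb Z$ in $(-\pi,\pi]$. Every nonconstant Taylor coefficient of $\ln F$ is at least $8$. Summing a geometric series gives
\[
\ln\frac{F(e^{-t})}{|F(e^{-t+i\theta})|}\ge8\sum_{j\ge1}e^{-jt}(1-\cos j\theta)
\ge\frac{c\,\theta^2}{t(t^2+\theta^2)}.
\]
The average is therefore at most $1/L+Ct^{3/2}+e^{-c/t}$. It follows that, for every $L\ge1$,
\begin{equation}
\sum_{\alpha:\,L\mid h-\bar h}e^{-x-t_Lh-t_R\bar h}\le C\left(\frac1L+x^{-3/2}\right).
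\label{proj}
\end{equation}
Take $t_L=t_R$ and $L\to\infty$. Then the summed integrand of $\psi(4\pi^2)$ is $O(x^{-3/2})$ for $x\ge1$. For $x\le1$ it is at most $f(x)+C$. Hence $\psi$ is finite, and by dominated convergence it is continuous on $[4\pi^2,\infty]$.

For an upper bound on $\Omega$, use $S_{BH}=\mu N+\ell_Ln_L+\ell_Rn_R$. Weighting every Fock state by its Boltzmann factor gives
\[
\ln\Omega\le S_{BH}+\sum_{L=1}^N\ \sum_{\alpha:\,L\mid h-\bar h}2f\Big(\mu L+\frac{\ell_Lh+\ell_R\bar h}L\Big).
\]
Fix $X\ge1$ and put $x=\mu L$. The terms fall into three classes.
\begin{enumerate}
\item If $x>X$, use $f(z)\le Ce^{-z}$ for $z\ge1$, and apply (\ref{proj}) with $t_{L,R}=\ell_{L,R}/L$. These terms total at most $C\ln2N+CX^{-1/2}/\mu$.
\item If $x\le X$ and $h\ne\bar h$, then $\ell_{L,R}/L\ge\pi^2/X$, and each $\alpha$ occurs for at most $h+\bar h$ values of $L$. These terms total at most
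\[
2\sum_{h\ne\bar h}(h+\bar h)f\big(\pi^2(h+\bar h)/X\big),
\]
which is a finite constant $C_X$.
\item If $x\le X$ and $h=\bar h$, the summand is $2f(x+uh/x)$. For $h=0$ it decreases in $x$. For $h>0$ it is unimodal and at most $2f(4\pi^2h/X)$. Comparing sums with integrals, these terms total at most $\psi(u)/\mu+C_X$.
\end{enumerate}
Consequently, for all charges and every $X\ge1$,
\begin{equation}
\ln\Omega\le S_{BH}+\frac{\psi(u)+CX^{-1/2}}{\mu}+C\ln2N+C_X .
\label{upper}
\end{equation}

For the lower bound we attach one long strand to a gas of short ones, an idea used for BPS states in \cite{Bena}. Let $n_L\to\infty$. By passing to subsequences, we may assume that $u$ converges in $[4\pi^2,\infty]$, and that $\mu$ either stays bounded below or tends to zero. In the first case $\psi/\mu=O(1)$, and it suffices to use
\[
\ln\Omega\ge\ln[D(Nn_L)D(Nn_R)]\ge S_{BH}-C\ln S_{BH}.
\]

Suppose then that $\mu\to0$, and fix $\eta>0$. Choose a finite set of states with $h=\bar h$, and an interval $[x_0,X]$ with $x_0>0$, which together account for all but $\eta$ of the limiting value of (\ref{psi}). If $u\to\infty$, take only the ground state. Form the gas of strands in these states with $x_0\le\mu L\le X$.

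A gas state has total length $W$, equal left and right energies $E$, and total lattice vector $p$. Give it the weight $e^{-Y}$, where $Y=\mu W+(\ell_L+\ell_R)E$. Convergence of Riemann sums shows that the partition function eventually satisfies $\ln\Xi\ge(\psi(u)-2\eta)/\mu$.

The gas has $O(1/\mu)$ modes, and each quantum adds to $Y$ an amount between $x_0$ and a constant. Thus $\langle Y\rangle=O(1/\mu)$. By Markov's inequality, the states with $Y\le2\langle Y\rangle$ supply at least half of $\Xi$. Since $\mu^{-2}\asymp N/n_L$, they obey
\begin{equation}
W=O(N/n_L),\qquad E=O(1),\qquad |p|=O(1/\mu).
\label{gas}
\end{equation}
To each of them add a strand of length $L=N-W$, with lattice vector $-p$ and levels
\[
\bar m=\lfloor L(n_R-E)-p_R^2/2\rfloor,\qquad
m=\bar m+L(n_L-n_R)-(p_L^2-p_R^2)/2 .
\]
This strand is allowed, and the combined state is counted by $\Omega$. Because $\mu N\to\infty$, the added strand is longer than every strand of the gas. No state is therefore obtained twice.

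If $u$ has a finite limit, then $n_R\asymp n_L$. By (\ref{gas}), $m=Nn_L-Wn_L-NE+O(\mu^{-2})$, which differs from $Nn_L$ by $O(N)$. Expanding the square root,
\[
2\pi\sqrt m=2\pi\sqrt{Nn_L}-\frac{\pi^2W}{\ell_L}-\ell_LE+O\Big(\frac1{\mu n_L}\Big),
\]
and likewise for $\bar m$. If $u\to\infty$, then $E$ and $p$ vanish, and $2\pi(\sqrt m+\sqrt{\bar m})=S_{BH}\sqrt{1-W/N}$. In both cases
\[
2\pi(\sqrt m+\sqrt{\bar m})=S_{BH}-Y+o(1/\mu),
\]
uniformly over the retained gas states. Summing $D(m)D(\bar m)$ over them and using (\ref{Dm}) gives
\[
\ln\Omega\ge S_{BH}+\ln\Xi-o(1/\mu)-C\ln S_{BH},
\]
where $C$ does not depend on $\eta$.

Here $\eta$ is arbitrary, and so is $X$ in (\ref{upper}). Also $\ln2N+C_X=O(\ln S_{BH})$ once $n_L$ is large. Therefore, as $n_L\to\infty$, uniformly in $N\ge1$ and $0\le n_R\le n_L$,
\begin{equation}
\ln\Omega=S_{BH}+\frac{2N}{S_{BH}}\,[\psi(u)+o(1)]+O(\ln S_{BH}).
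\label{main}
\end{equation}
The second term dominates the error when $n_L\ll N/\ln^2N$, and it is positive because $\psi\ge2\pi^2$. For $n_R=0$ it equals $2\pi\sqrt{N/n_L}$ and comes entirely from ground state strands. Away from extremality the excited strands contribute at the same order, through the Bessel sum in (\ref{psi}).

\section{Summary and speculations}\label{sec:summary}

The two bounds expected in \cite{Muk} hold for every winding configuration and all charges. Their optimal forms at fixed $N$ are (\ref{dbound}) and (\ref{Tbound}), which the branes attain when $Q_1$ and $Q_5$ are coprime. The distance from the black hole values is given by (\ref{deficit}).

The canonical entropy and temperature approach those values exactly when (\ref{long}) holds, at $\ell_L$ and $\ell_R$ respectively. The exact count requires (\ref{arith}) as well, and (\ref{equiv}) gives the sharp momentum scale above which that condition is redundant.

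In the symmetric orbifold, (\ref{main}) shows that $\ln\Omega/S_{BH}\to1$ whenever $n_L\to\infty$. The bound $\Omega\le e^{S_{BH}}$, however, fails for fat black holes, where $\ln\Omega-S_{BH}$ grows as $\sqrt{N/n_L}$.

These results concern free open strings and the orbifold point. They suggest two speculations, which we have not proved.
\begin{itemize}
\item Ref.~\cite{Muk} proposed that a newly formed black hole relaxes by fission and fusion of branes, with rising entropy and falling temperature. Sec.~\ref{sec:canonical} establishes this monotonicity for any process that fuses strands, so strands may be the right variables for such a dynamics. Fusion of branes can go the other way. With one fivebrane of winding $q\ge3$, joining D-strings of windings $1$ and $q-1$ replaces two strands of lengths $q$ and $q(q-1)$ by $q$ strands of length $q$, and lowers the entropy.
\item For $n_R>0$ the excess in (\ref{main}) depends on the torus moduli and is not protected. We expect it to change as the twist interaction is turned on. Following it toward the supergravity point would test whether the bound $\Omega\le e^{S_{BH}}$ is restored there.
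\end{itemize}

\end{document}
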